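\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Three Centers of Mass of an Isolated System]{A Short Proof that Three Centers of Mass of an Isolated System Agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorems that the center of mass defined by the Einstein tensor equals the center of Corvino and Schoen and the center of Huisken and Yau. To first order, all three are the first moment of the linearized scalar curvature over a Euclidean ball. The nonlinear errors in the flux integrals are removed by the mean value theorem, and the centroid of a constant mean curvature leaf is read off from the first variation formula.
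\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g,K)$ be a three-dimensional vacuum initial data set. Of the constraint equations we need only
\begin{equation}\label{constraint}
R_g=|K|_g^2-(\tr_gK)^2 .
\end{equation}
Write $f=O_k(|x|^{-a})$ if $\partial^jf=O(|x|^{-a-j})$ for $0\le j\le k$. The data are \emph{asymptotically flat} (AF) if, in coordinates $\{x\}$ on the complement of a compact set and for some $q\in(1/2,1]$,
\[
h_{ij}:=g_{ij}-\delta_{ij}=O_2(|x|^{-q}),\qquad K_{ij}=O(|x|^{-1-q}).
\]
We denote by $S_r$ and $B_r$ the coordinate sphere and ball of radius $r$. The outward unit normal and the area element of a surface are $\nu_g,d\sigma_g$ for the metric $g$, and $\nu_0,d\sigma_0$ for the Euclidean metric. Commas are partial derivatives and repeated indices are summed. The ADM mass
\[
m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu_g^j\,d\sigma_g
\]
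is assumed to be nonzero throughout.

Put $f^{odd}(x)=f(x)-f(-x)$ and $f^{even}(x)=f(x)+f(-x)$. AF data satisfy the \emph{Regge--Teitelboim condition} \cite{RT}, and are called AF-RT, if
\begin{equation}\label{RT}
g_{ij}^{odd}=O_2(|x|^{-1-q}),\qquad K_{ij}^{even}=O(|x|^{-2-q}).
\end{equation}
Huang \cite{Huang} assumes decay of further derivatives, which we shall not need. Following a suggestion of Schoen, she defines the \emph{intrinsic center of mass} $C_I=\lim_{r\to\infty}C_I(r)$ by
\begin{equation}\label{CI}
C_I^\alpha(r)=\frac1{16\pi m}\int_{S_r}\Big(R_{ij}-\frac12R_gg_{ij}\Big)Y_{(\alpha)}^i\nu_g^j\,d\sigma_g,
\end{equation}
where $Y_{(\alpha)}^i=|x|^2\delta^{\alpha i}-2x^\alpha x^i$ and $\alpha=1,2,3$.

There are two older notions. The Hamiltonian one \cite{RT,BO}, in the form used by Corvino and Schoen \cite{CS}, is $C_{CS}=\lim_{r\to\infty}C_{CS}(r)$, where
\begin{equation}\label{CS}
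C_{CS}^\alpha(r)=\frac1{16\pi m}\int_{S_r}\Big[x^\alpha(h_{ij,i}-h_{ii,j})\nu_g^j-h_{i\alpha}\nu_g^i+h_{ii}\nu_g^\alpha\Big]d\sigma_g .
\end{equation}
The other is defined for AF data which are \emph{spherically asymptotically flat} (SAF), meaning that
\begin{equation}\label{SAF}
g_{ij}=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+p_{ij},\qquad p_{ij}=O_4(|x|^{-2}).
\end{equation}
For $m>0$, Huisken and Yau \cite{HY} foliate such an end by spheres $M_r$ of constant mean curvature (see Theorem \ref{leaves}). Their center is the limit $C_{HY}$ of the Euclidean centroids
\begin{equation}\label{HY}
C_{HY}^\alpha(r)=\frac{\int_{M_r}x^\alpha\,d\sigma_0}{\int_{M_r}d\sigma_0}.
\end{equation}

Our purpose is to give a simple proof of the two main theorems of \cite{Huang}, in the following form.

\begin{THM}\label{one}
If $(M,g,K)$ is AF-RT, then the limits $C_I$ and $C_{CS}$ exist, and
\[
C_I=C_{CS}.
\]
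\end{THM}

\begin{THM}\label{two}
If $(M,g,K)$ is SAF with $m>0$, then $C_I(r)$, $C_{CS}(r)$ and $C_{HY}(r)$ differ from one another by $O(r^{-1})$. Hence, if one of the three limits exists, then all of them do, and
\[
C_I=C_{CS}=C_{HY}.
\]
This is the case, in particular, if the data are also AF-RT.
\end{THM}

The proviso about existence is necessary. Cederbaum and Nerz \cite{CN} found vacuum SAF data whose centers diverge; see also \cite{CT}.

Corvino and Wu \cite{CW} compared these centers for conformally flat ends. Huang's proofs of both theorems use a density theorem for the constraint equations. For Theorem \ref{one}, Miao and Tam \cite{MT} replaced it by a calculation in coordinates, tracking the parity of the Christoffel symbols, the curvatures, the normal and the area element. Herzlich \cite{Herzlich} gave a coordinate-free argument. He glues $g$ to the flat metric across an annulus, integrates the Bianchi identity, and estimates the resulting bulk terms; the estimates are written out for the mass and indicated for the center. For Theorem \ref{two}, Huang constructs the leaves again by Ye's method \cite{Ye}, starting from an expansion of the mean curvature of off-center spheres, and then appeals to uniqueness. That theorem has been extended to more general settings by Eichmair and Metzger \cite{EM}, by Nerz \cite{Nerz1,Nerz2}, and by Eichmair and Koerber \cite{EK}, who obtain it from a Lyapunov--Schmidt reduction. We do not reprove these extensions.

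The proof below saves work in three places. First, we linearize before integrating by parts, so that a single exact Euclidean identity (Lemma \ref{flux}) serves both theorems. Second, we never expand the nonlinear part of a curvature. The flux integrals change sign under $x\mapsto-x$, and the mean value theorem turns this fact into all the parity estimates for their remainders (Lemma \ref{parity}). Third, we apply the first variation formula directly to a leaf, written as a radial graph about the \emph{origin}. The centroid is then the first moment of the graph function, and a $C^1$ bound on that function is all that is used. We need no formula for the mean curvature, no linearized elliptic operator and no uniqueness theorem. The only outside input is the existence theorem for the leaves, without which $C_{HY}$ is not defined.

Several ingredients are borrowed. The first equality in Lemma \ref{flux} is contained in the calculation of \cite{MT}, and our proof of it is the linearization of Herzlich's. Integrations by parts equivalent to the second equality occur in \cite{Huang} and in \cite{EK}, where the idea is credited to \cite{CE}. Green's formula \eqref{green} is standard \cite{Michel}, and the quadratic weight that we put into it appears in the study of the volume functional in \cite{MTvol}. Testing a constant mean curvature surface against translations goes back, in this setting, to \cite{HY}, and is also used in \cite{QT,EK}.

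Section 2 contains the two lemmas. We prove Theorem \ref{one} in Section 3 and Theorem \ref{two} in Section 4.

\section{The Flux Identity}

Fix $\alpha$ and write $Y=Y_{(\alpha)}$. In this section $h$ is an arbitrary symmetric two-tensor. The linearizations of the scalar curvature and of the Einstein tensor at the Euclidean metric are
\begin{align*}
Lh&=h_{ij,ij}-h_{ii,jj},\\
(Eh)_{ij}&=\tfrac12\big(h_{ik,kj}+h_{jk,ki}-h_{ij,kk}-h_{kk,ij}\big)-\tfrac12(Lh)\delta_{ij}.
\end{align*}
They satisfy $(Eh)_{ij,j}=0$ and $(Eh)_{ii}=-\frac12Lh$. The Euclidean trace of a two-tensor $k$ along a surface $\Sigma$ is $\tr_\Sigma k=k_{ii}-k(\nu_0,\nu_0)$. Define
\[
U_r(h)=\int_{S_r}\Big[x^\alpha(h_{ij,i}-h_{ii,j})\nu_0^j-h_{i\alpha}\nu_0^i+h_{ii}\nu_0^\alpha\Big]d\sigma_0 .
\]

\begin{lemma}[Flux Identity]\label{flux}
If $h$ is of class $C^2$ near $S_r$, then
\begin{equation}\label{three}
U_r(h)=\int_{S_r}(Eh)(Y,\nu_0)\,d\sigma_0=\int_{S_r}\big(2h_{ii}\nu_0^\alpha-r\tr_{S_r}h_{,\alpha}\big)\,d\sigma_0 .
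\end{equation}
Moreover, $\frac{d}{dr}U_r(h)=\int_{S_r}x^\alpha Lh\,d\sigma_0$.
\end{lemma}

\begin{proof}
After multiplying by a cut-off function equal to $1$ near $S_r$, we may assume that $h$ is defined on $\mathbb R^3$. It suffices to show that each expression in \eqref{three} equals $\int_{B_r}x^\alpha Lh\,dx$, and by approximation in $C^2$ we may do so for smooth $h$.

For a function $f$ and a symmetric two-tensor $k$, two integrations by parts give
\begin{equation}\label{green}
\begin{split}
\int_{B_r}fLk\,dx={}&\int_{S_r}\big[f(k_{ij,i}-k_{ii,j})-k_{ij}f_{,i}+k_{ii}f_{,j}\big]\nu_0^j\,d\sigma_0\\
&+\int_{B_r}\big(k_{ij}f_{,ij}-k_{ii}f_{,jj}\big)\,dx .
\end{split}
\end{equation}
For the first expression, take $f=x^\alpha$ and $k=h$.

For the second, note that $Y^i_{,j}+Y^j_{,i}=-4x^\alpha\delta_{ij}$. Hence
\[
\big((Eh)_{ij}Y^i\big)_{,j}=-2x^\alpha(Eh)_{ii}=x^\alpha Lh,
\]
and the divergence theorem applies.

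For the third, take $f=\frac12(r^2-|x|^2)$ and $k=h_{,\alpha}$. Since $f$ vanishes on $S_r$, the left side of \eqref{green} is $\int_{B_r}f\,(Lh)_{,\alpha}\,dx=\int_{B_r}x^\alpha Lh\,dx$. On the right side, the boundary integrand is $-r\tr_{S_r}h_{,\alpha}$, and the bulk term is $\int_{B_r}2h_{ii,\alpha}\,dx=\int_{S_r}2h_{ii}\nu_0^\alpha\,d\sigma_0$.
\end{proof}

The next lemma compares a flux integral with its linearization. For $h$ defined near $S_1$, put
\[
h^*_{ij}(x)=h_{ij}(-x),\qquad \|h\|=\max_{S_1}\big(|h|+|\partial h|+|\partial^2h|\big).
\]

\begin{lemma}\label{parity}
Let $\Phi(h)=\int_{S_1}F(x,h,\partial h,\partial^2h)\,d\sigma_0$, where $F$ is smooth for $x\in S_1$ and small values of the other arguments. Suppose that $\Phi(h^*)=-\Phi(h)$ for all small $h$. Then, for $\|h\|$ small,
\[
|\Phi(h)-\Phi'(0)h|\le C\|h\|\,\|h-h^*\| .
\]
\end{lemma}

\begin{proof}
The remainder $\Psi(h)=\Phi(h)-\Phi'(0)h$ also satisfies $\Psi(h^*)=-\Psi(h)$. Its derivative $\Psi'(k)=\Phi'(k)-\Phi'(0)$ has norm at most $C\|k\|$, and $\|k\|\le\|h\|$ on the segment from $h^*$ to $h$. By the mean value theorem,
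\[
2|\Psi(h)|=|\Psi(h)-\Psi(h^*)|\le C\|h\|\,\|h-h^*\| .\qedhere
\]
\end{proof}

\section{The Corvino--Schoen Center of Mass}

From now on $h=g-\delta$. The following proposition does not use the constraint equations.

\begin{prop}\label{linear}
If $h=O_2(|x|^{-q})$ and $h^{odd}=O_2(|x|^{-1-q})$, then
\begin{align}
16\pi m\,C_I^\alpha(r)&=U_r(h)+O(r^{1-2q}),\label{a}\\
16\pi m\,C_{CS}^\alpha(r)&=U_r(h)+O(r^{1-2q}),\label{b}\\
r\int_{S_r}x^\alpha R_g\,d\sigma_0&=r\frac{d}{dr}U_r(h)+O(r^{1-2q}).\label{c}
\end{align}
\end{prop}

\begin{proof}
Let $\Phi_r(h)$ be any one of the three left sides, regarded as a functional of $h$; in the first two the factor $16\pi m$ cancels. With $h_r(x)=h(rx)$, scaling gives $\Phi_r(h)=r^2\Phi_1(h_r)$. The map $x\mapsto-x$ preserves the Euclidean metric and $S_1$, pulls $\delta+h$ back to $\delta+h^*$, and pulls each of $x^\alpha$, $\partial_\alpha$ and $Y$ back to its negative. Thus $\Phi_1(h^*)=-\Phi_1(h)$. By hypothesis, $\|h_r\|=O(r^{-q})$ and $\|h_r-h_r^*\|=O(r^{-1-q})$, so Lemma \ref{parity} gives
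\[
\Phi_r(h)=\Phi_r'(0)h+O\big(r^2\cdot r^{-q}\cdot r^{-1-q}\big).
\]
The integrands vanish at $h=0$, so the variations of $\nu_g$ and $d\sigma_g$ do not contribute to $\Phi_r'(0)h$. The three linearizations are therefore
\[
\int_{S_r}(Eh)(Y,\nu_0)\,d\sigma_0,\qquad U_r(h),\qquad r\int_{S_r}x^\alpha Lh\,d\sigma_0,
\]
and Lemma \ref{flux} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Since $q>1/2$, by \eqref{a} and \eqref{b} we only have to show that $U_r(h)$ converges. The right side of \eqref{constraint} is a quadratic form in $K$ whose coefficients depend smoothly on $g$. Hence, by \eqref{RT},
\[
|R_g^{odd}|\le C\big(|x|^{-1-q}|K^{even}|+|x|^{-2-2q}|g^{odd}|\big)=O(|x|^{-3-2q}).
\]
It follows that $\int_{S_r}x^\alpha R_g\,d\sigma_0=\frac12\int_{S_r}x^\alpha R_g^{odd}\,d\sigma_0=O(r^{-2q})$. Now \eqref{c} gives $\frac d{dr}U_r(h)=O(r^{-2q})$, which is integrable at infinity.
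\end{proof}

\section{The Huisken--Yau Center of Mass}

We recall the theorem on which definition \eqref{HY} rests, keeping only a weak form of the estimates that come with it.

\begin{thm}[{Huisken--Yau \cite[Sections 2--4]{HY}, Ye \cite{Ye}}]\label{leaves}
Let $g$ satisfy \eqref{SAF} with $m>0$. Outside a compact set, $M$ is foliated by smooth spheres $M_r$, $r\ge r_0$, of constant mean curvature. They have the form
\[
M_r=\{a_r+(r+u_r(\theta))\theta:\theta\in S_1\},\qquad |a_r|+\|u_r\|_{C^1(S_1)}\le C,
\]
with $C$ independent of $r$.
\end{thm}

The statement says only that $M_r$ stays at bounded $C^1$ distance from $S_r$, so it carries no information about the value of the centroid. In this parametrization the map $\theta\mapsto x/|x|$ differs from the identity by $O(r^{-1})$ in $C^1$, and $|x|-r$ is bounded in $C^1$. So for large $r$ the leaf $M_r$ is a radial graph about the origin of the kind considered in the next lemma.

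\begin{lemma}\label{centroid}
Let $g$ satisfy \eqref{SAF}. Suppose that
\[
\Sigma=\{(r+w(\theta))\theta:\theta\in S_1\},\qquad\|w\|_{C^1(S_1)}\le C_0,
\]
is a smooth surface with constant mean curvature $H$ with respect to $g$. For large $r$, its Euclidean centroid $z$ satisfies
\[
16\pi m\,z^\alpha=U_r(h)+O(r^{-1}),
\]
where the implied constant depends only on $g$ and $C_0$.
\end{lemma}

\begin{proof}
\textbf{1. The centroid.} Let $d\theta$ be the area element of $S_1$. On $\Sigma$ we have $|x|=r+w$ and $d\sigma_0=|x|\sqrt{|x|^2+|\nabla w|^2}\,d\theta$, and
\begin{equation}\label{graph}
\nu_0=\theta+O(r^{-1}),\qquad d\sigma_0=|x|^2\big(1+O(r^{-2})\big)\,d\theta .
\end{equation}
Since $\int_{S_1}\theta^\alpha\,d\theta=0$,
\begin{equation}\label{z}
z^\alpha=\frac{\int_{S_1}(r+w)^3\theta^\alpha\,d\theta+O(r)}{4\pi r^2+O(r)}=\frac3{4\pi}\int_{S_1}w\,\theta^\alpha\,d\theta+O(r^{-1}).
\end{equation}

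\noindent\textbf{2. The first variation.} Let $\gamma$ be the metric induced by $g$ on $\Sigma$. For any vector field $X$, the first variation of area reads
\begin{equation}\label{var}
\int_\Sigma\tr_\gamma(\mathcal L_Xg)\,d\sigma_g=2H\int_\Sigma g(X,\nu_g)\,d\sigma_g=2H\int_\Sigma X^i\nu_0^i\sqrt{\det g}\,d\sigma_0 .
\end{equation}
The last two integrals agree because each is the integral of the two-form $\iota_X\,d\mathrm{vol}_g$. For $X=x^i\partial_i$ we have $\mathcal L_Xg=2\delta+O(r^{-1})$, so \eqref{var} becomes $16\pi r^2+O(r)=2H(4\pi r^3+O(r^2))$. Thus $rH=2+O(r^{-1})$. For $X=\partial_\alpha$, multiplying \eqref{var} by $r$ then gives
\begin{equation}\label{balance}
r\int_\Sigma\tr_\gamma(g_{,\alpha})\,d\sigma_g=\big(4+O(r^{-1})\big)\int_\Sigma\nu_0^\alpha\sqrt{\det g}\,d\sigma_0 .
\end{equation}

\noindent\textbf{3. The two sides of \eqref{balance}.} Write $g=\varphi\delta+p$ with $\varphi=1+2m/|x|$. In the integrals containing $p$ we shall move from $(r+w)\theta$ to $r\theta$. By \eqref{graph} and $p=O_2(|x|^{-2})$, this changes $\tr_\Sigma p_{,\alpha}\,d\sigma_0$ by $O(r^{-2})\,d\theta$ and $p_{ii}\nu_0^\alpha\,d\sigma_0$ by $O(r^{-1})\,d\theta$.

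On the left, the factor $\varphi^{-1}$ in the trace cancels the factor $\varphi$ in the area element, so that
\[
\tr_\gamma(g_{,\alpha})\,d\sigma_g=\big(2\varphi_{,\alpha}+\tr_\Sigma p_{,\alpha}+O(r^{-4})\big)\,d\sigma_0 .
\]
By \eqref{graph}, $\varphi_{,\alpha}\,d\sigma_0=-2m\theta^\alpha(1+O(r^{-2}))\,d\theta$, whose integral is $O(r^{-2})$. Hence
\begin{equation}\label{left}
r\int_\Sigma\tr_\gamma(g_{,\alpha})\,d\sigma_g=r\int_{S_r}\tr_{S_r}p_{,\alpha}\,d\sigma_0+O(r^{-1}).
\end{equation}
On the right,
\[
\sqrt{\det g}=\varphi^{3/2}+\tfrac12p_{ii}+O(r^{-3})=\Big(1+\frac{2m}r\Big)^{3/2}-\frac{3mw}{r^2}+\tfrac12p_{ii}+O(r^{-3}).
\]
The constant term contributes nothing, because $\int_\Sigma\nu_0^\alpha\,d\sigma_0=0$. By \eqref{graph} and \eqref{z}, the term containing $w$ contributes $-4\pi m\,z^\alpha+O(r^{-1})$. Therefore
\begin{equation}\label{right}
\int_\Sigma\nu_0^\alpha\sqrt{\det g}\,d\sigma_0=-4\pi m\,z^\alpha+\frac12\int_{S_r}p_{ii}\nu_0^\alpha\,d\sigma_0+O(r^{-1}),
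\end{equation}
and this quantity is bounded. Substituting \eqref{left} and \eqref{right} into \eqref{balance}, we obtain
\[
16\pi m\,z^\alpha=\int_{S_r}\big(2p_{ii}\nu_0^\alpha-r\tr_{S_r}p_{,\alpha}\big)\,d\sigma_0+O(r^{-1}).
\]
By Lemma \ref{flux} the integral is $U_r(p)$. Finally, $U_r(p)=U_r(h)$, since $h-p=(2m/|x|)\delta$ is even and $U_r$ vanishes on even tensors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By \eqref{SAF}, $h=O_2(|x|^{-1})$ and $h^{odd}=p^{odd}=O_2(|x|^{-2})$, so Proposition \ref{linear} applies with $q=1$. Together with Lemma \ref{centroid} for $\Sigma=M_r$, it shows that each of $C_I^\alpha(r)$, $C_{CS}^\alpha(r)$ and $C_{HY}^\alpha(r)$ equals
\[
\frac{U_r(h)}{16\pi m}+O(r^{-1}).
\]
If the data are also AF-RT, the limits exist by Theorem \ref{one}.
\end{proof}

\end{document}
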